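\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thr}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The Sturm bound in genus 2]{An elementary proof of the Sturm bound for Siegel modular forms of genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Choie and Kikuta proved a Sturm bound modulo a prime $p\geq5$ for Siegel modular forms of genus 2 and even weight on any congruence subgroup. We give a short proof which requires neither the structure of the ring of Siegel modular forms nor any theorem on rationality or denominators at other cusps. The main point is that the norm of a form $F$, divided by $F$, is a polynomial in $F$ and forms of level one.
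\end{abstract}

\maketitle

\section{\bf Introduction and Statement of the Main Result}

A congruence between two modular forms can be proved by a finite computation. For an elliptic modular form of weight $k$ with $p$-integral coefficients, on a congruence subgroup of index $d$, Sturm \cite{S} showed that vanishing modulo $p$ can be read off from the coefficients of $q^n$ with $n\leq kd/12$. Analogues were found by Choi and Choie \cite{C-C} for Jacobi forms, and by Poor and Yuen \cite{P-Y} and by Choi, Choie and Kikuta \cite{C-C-K} for Siegel modular forms of genus 2. This note gives an elementary proof of the bound in \cite{C-C-K}.

Write $\Gamma_2=Sp_2(\Z)$ for the Siegel modular group of genus 2. If $\Gamma\subset\Gamma_2$ is a congruence subgroup of level $N$, then every $F$ in the space $M_k(\Gamma)$ of forms of weight $k$ has an expansion
\begin{equation}\label{expansion}
F(\tau,z,\tau')=\sum_{\substack{n,r,m\in\frac1N\Z\\ n,\,m,\,4nm-r^2\geq0}}A(n,r,m)\,q^n\xi^rq'^m,
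\end{equation}
where $q=e^{2\pi i\tau}$, $\xi=e^{2\pi iz}$ and $q'=e^{2\pi i\tau'}$. We denote the ring of $p$-integral rational numbers by $\Z_{(p)}$.

\begin{thr}[Theorem 1.1 in \cite{C-C-K}]\label{main}
Let $p\geq5$ be a prime, $k>0$ an even integer, and $\Gamma$ a congruence subgroup of index $d$ in $\Gamma_2$. Let $F\in M_k(\Gamma)$ have coefficients in $\Z_{(p)}$, and assume that
$$A(n,r,m)\equiv0\pmod p\qquad\text{whenever}\quad n,m\leq\frac{kd}{10}.$$
Then $F\equiv0\pmod p$.
\end{thr}

The proof in \cite{C-C-K} has two parts. At level one, it combines the bound of \cite{C-C} with the Witt operator and divides repeatedly by Igusa's cusp form $\chi_{10}$. This rests on the structure theory of Igusa \cite{Ig} and Nagaoka \cite{N}. For general $\Gamma$, it follows Sturm in passing to the norm $\prod_{\gamma\in\Gamma\backslash\Gamma_2}F|_k\gamma$. To reduce the norm modulo $p$, it needs Shimura's results \cite{Shi} on the coefficients of the forms $F|_k\gamma$, together with the Galois action on modular forms.

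We also use the norm, but we never examine the coefficients of the individual forms $F|_k\gamma$. Since $F$ is a root of its characteristic polynomial, the norm equals $\pm FG$, where $G$ is a polynomial in $F$ and forms of level one. We prove the level one bound for coefficients in an arbitrary $\Z_{(p)}$-submodule of $\C$ (Proposition \ref{level1}), which takes no extra work, and apply it twice. The first application shows that the coefficients of $G$ span a finitely generated module $V$. The second shows that $FG$ vanishes modulo $pV$, and this forces $F\equiv0\pmod p$. None of the results of \cite{C-C,Ig,N,Shi,S} is used in the proof. We quote only the textbook facts recalled in Section \ref{proofs}.

\begin{rem}
\begin{enumerate}
\item The closest earlier argument is that of Kikuta \cite{K}, who obtained the slightly larger range $m\leq(kd+2)/10$, $n\leq(3kd+1)/30$. Lemma \ref{Jacobi} and Proposition \ref{level1} adapt the two inductions in his Lemmas 3.1 and 3.2, with modules in place of congruences and with the exact constant. His passage to $\Gamma$ depends on the algebraicity and bounded denominators of the coefficients at other cusps. The step that removes this dependence is, to our knowledge, new.

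\item Induction along the Fourier--Jacobi expansion was used over $\C$ by Aoki \cite{A}, and for an integrality criterion by Gritsenko and Wang \cite{G-W}. Richter and Westerholt-Raum \cite{R-W} use it modulo $p$ in every genus; in genus 2 their induction gives $k/9$.

\item We take the idea of stating a level one bound for modules from Poor and Yuen \cite[Theorem 5.15]{P-Y}, whose bound is in terms of the dyadic trace.

\item Kikuta and Takemori \cite{K-T} extended Theorem \ref{main} to $p=2,3$ and to odd weights, using Witt operators and Igusa's generators over $\Z$. We do not treat these extensions.
\end{enumerate}
\end{rem}

\section{\bf Proof of the main theorem}\label{proofs}

Throughout, $p\geq5$ and $R=\Z_{(p)}$. A weak Jacobi form of weight $k$ and index $m\geq0$ is a holomorphic function $\phi$ on $\mathbb H\times\C$, with Fourier expansion in $\C[\xi^{\pm1}][[q]]$, such that
\begin{align*}
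\phi(-1/\tau,z/\tau)&=\tau^ke^{2\pi imz^2/\tau}\phi(\tau,z),\\
\phi(\tau,z+\tau)&=q^{-m}\xi^{-2m}\phi(\tau,z).
\end{align*}
It follows that $\phi(\tau,0)\in M_k(SL_2(\Z))$, that $\phi$ is even in $z$ if $k$ is even, and that $\phi$ is independent of $z$ if $m=0$. For $F\in M_k(\Gamma_2)$, the coefficient $\phi_m$ in the expansion $F=\sum_{m\geq0}\phi_m(\tau,z)q'^m$ is such a form, of weight $k$ and index $m$ \cite[Theorem 6.1]{E-Z}.

Put $X=\xi-2+\xi^{-1}$. Jacobi's odd theta function and the Weierstrass $\wp$-function give the two classical weak Jacobi forms
\begin{align*}
\alpha&=\frac{\vartheta^2}{\eta^6}=Xu,\qquad u=\prod_{n\geq1}\frac{(1-q^n\xi)^2(1-q^n\xi^{-1})^2}{(1-q^n)^4},\\
\beta&=\frac{\alpha\,\wp}{(2\pi i)^2}=\alpha\cdot\Big(\frac1X+\frac1{12}+\sum_{n\geq1}\sum_{t\mid n}t\,(\xi^t-2+\xi^{-t})\,q^n\Big)
\end{align*}
of index 1 and weights $-2$ and $0$. (In \cite[\S9]{E-Z} they are $\tilde\phi_{-2,1}$ and $\tilde\phi_{0,1}/12$.) The formulas show that $\alpha$ has double zeros at $z\in\Z\tau+\Z$ and no other zeros, that $u$ is a unit of $\Z[\xi^{\pm1}][[q]]$, and that $\beta(\tau,0)=1$. They also show that $\beta$ has coefficients in $R$, which is our only use of $p\geq5$.

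In the next three statements, $V$ is any $R$-submodule of $\C$ and $k\geq0$ is even. The forms have arbitrary complex coefficients.

\begin{lem}\label{elliptic}
Let $f=\sum c(n)q^n\in M_k(SL_2(\Z))$. If $c(n)\in V$ for $n\leq k/12$, then all coefficients of $f$ lie in $V$.
\end{lem}

\begin{proof}
The forms $\Delta^sE_4^aE_6^b$ with $12s+4a+6b=k$, $s,a\geq0$ and $b\in\{0,1\}$ are a basis of $M_k(SL_2(\Z))$. They have integer coefficients and distinct leading terms $q^s$, with $s\leq k/12$. Solving for the coordinates of $f$ in order of increasing $s$, we find that they lie in $V$.
\end{proof}

\begin{lem}\label{Jacobi}
Let $\phi=\sum c(n,r)q^n\xi^r$ be a weak Jacobi form of weight $k$ and index $m$. If $c(n,r)\in V$ whenever $n\leq(k+2m)/12$, then all coefficients of $\phi$ lie in $V$.
\end{lem}

\begin{proof}
We use induction on $m$, for all $k$ at once. By Lemma \ref{elliptic}, $f(\tau)=\phi(\tau,0)$ has coefficients in $V$. If $m=0$, then $\phi=f$ and we are done.

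Let $m\geq1$. The weak Jacobi form $g=\phi-f\beta^m$ is even in $z$ and vanishes at $z=0$. Hence it vanishes to order at least two on $\Z\tau+\Z$, and its coefficient of each $q^n$ is a Laurent polynomial divisible by $X$. Therefore
$$\psi=g/\alpha=u^{-1}\cdot(g/X)$$
is a weak Jacobi form of weight $k+2$ and index $m-1$.

The coefficients of $g$ with $n\leq(k+2m)/12$ lie in $V$. So do those of $\psi$, because $u^{-1}$ and $1/X=\xi+2\xi^2+3\xi^3+\cdots$ have integer coefficients and contain no negative powers of $q$. Since $(k+2)+2(m-1)=k+2m$, the induction hypothesis shows that all coefficients of $\psi$ lie in $V$. The same then holds for $\phi=f\beta^m+\alpha\psi$.
\end{proof}

We can now treat level one. Taking $V=pR$ below gives Theorem \ref{main} for $\Gamma=\Gamma_2$.

\begin{prop}\label{level1}
Let $F\in M_k(\Gamma_2)$ have the expansion \eqref{expansion}. If $A(n,r,m)\in V$ whenever $n,m\leq k/10$, then all coefficients of $F$ lie in $V$.
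\end{prop}

\begin{proof}
Invariance under $\tau\leftrightarrow\tau'$ gives $A(n,r,m)=A(m,r,n)$, as $k$ is even. Let $m\geq0$, assume inductively that $\phi_j$ has coefficients in $V$ for every $j<m$, and let $n\leq(k+2m)/12$. If $n<m$, then $A(n,r,m)=A(m,r,n)$ is a coefficient of $\phi_n$, so it lies in $V$. If $n\geq m$, then $12n\leq k+2n$, so $m\leq n\leq k/10$ and $A(n,r,m)\in V$ by hypothesis. By Lemma \ref{Jacobi}, $\phi_m$ has coefficients in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $F\neq0$. Write
$$\prod_{\gamma\in\Gamma\backslash\Gamma_2}\big(T-F|_k\gamma\big)=\sum_{j=0}^da_jT^{d-j}.$$
The group $\Gamma_2$ permutes the factors, so $a_j\in M_{jk}(\Gamma_2)$. Also $a_d\neq0$, since it is a product of nonzero holomorphic functions. Substituting $T=F$ gives
\begin{equation}\label{cofactor}
FG=-a_d\in M_{kd}(\Gamma_2),\qquad\text{where}\quad G=\sum_{j=0}^{d-1}a_jF^{d-1-j}.
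\end{equation}
In particular $G\neq0$, and $G$ has an expansion of the shape \eqref{expansion}. Let $V\subset\C$ be the $R$-module spanned by its coefficients.

By Proposition \ref{level1}, the coefficients of $a_j$ lie in the $R$-span of the finitely many with $n,m\leq jk/10$. As $F$ has coefficients in $R$, the formula for $G$ shows that $V$ is contained in a finitely generated $R$-submodule of $\C$. Since $R$ is a principal ideal domain, $V$ is free, and it is not zero. We can therefore choose a nonzero $R$-linear map $\lambda:V\to\F_p$.

The coefficient of $q^n\xi^rq'^m$ in $FG$ is a finite sum of terms $A(n_1,r_1,m_1)\,v$ with $n_1\leq n$, $m_1\leq m$ and $v\in V$. By hypothesis, it lies in $pV$ whenever $n,m\leq kd/10$. Proposition \ref{level1}, applied to the form \eqref{cofactor} and the module $pV$, shows that every coefficient of $FG$ lies in $pV$. Applying $\lambda$ to each coefficient, we obtain
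$$(F\bmod p)\cdot\lambda(G)=\lambda(FG)=0$$
in the integral domain $\F_p[\xi^{\pm1/N}][[q^{1/N},q'^{1/N}]]$. The coefficients of $G$ span $V$, so $\lambda(G)\neq0$. Hence $F\equiv0\pmod p$.
\end{proof}

\begin{rem}
The proof applies equally when $R$ is the localization of the ring of integers of a number field at a prime $\mathfrak p\nmid6$. One only replaces $pV$ by $\mathfrak pV$ and $\F_p$ by the residue field.
\end{rem}

\section{\bf Examples}

The following examples are not needed for the proof.

\subsection{Examples for level 1}
We recall from \cite[\S3.1]{C-C-K} why the bound cannot be lowered at level one. Igusa's forms $E_4^{(2)}$, $E_6^{(2)}$, $\chi_{10}$ and $\chi_{12}$ have integer coefficients \cite{Ig}. The first two have constant term 1, and
$$\chi_{10}=qq'(X+\cdots),\qquad\chi_{12}=qq'(X+12+\cdots),$$
where the omitted terms are divisible by $q$ or $q'$. Let $k\geq4$ be even and put $t=\lfloor k/10\rfloor$. According as $k-10t$ is $0$, $2$, $4$, $6$ or $8$, take
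$$\chi_{10}^t,\qquad\chi_{10}^{t-1}\chi_{12},\qquad\chi_{10}^tE_4^{(2)},\qquad\chi_{10}^tE_6^{(2)},\qquad\chi_{10}^t\big(E_4^{(2)}\big)^2.$$
This form has weight $k$ and is divisible by $(qq')^t$, while $A(t,t,t)=1$.

\subsection{An example for level $p$}
The form $F(Z)=E_4^{(2)}(pZ)$ on $\Gamma_0^{(2)}(p)$ has integer coefficients, but its transform under $Z\mapsto-Z^{-1}$ is $p^{-8}E_4^{(2)}(Z/p)$. Thus the factors of the norm need not be $p$-integral, which is why \cite{C-C-K} and \cite{K} must bound their denominators and rescale. In Section \ref{proofs}, the identity \eqref{cofactor} and the map $\lambda$ take the place of these two steps.

\end{document}
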